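\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{[\![X]\!]}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}

\title{LCM-stability and unique factorization in power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

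\begin{document}
\begin{abstract}
We show that LCM-stability of extensions of a GCD domain $R$ always passes to power series rings if and only if $R\X$ is a unique factorization domain. A similar criterion holds for generalized GCD domains. This settles a problem of Condo for these rings, and it answers a question of Maaref and Benhissi on Krull domains in the negative. We also construct unique factorization domains with a prime element $x$ such that $(x,X)$ has arbitrarily large height in $R\X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R\subseteq B$ be an extension of integral domains. It is called \emph{LCM-stable} if $aB\cap bB=(aR\cap bR)B$ for all $a,b\in R$.

Every flat extension is LCM-stable, but the condition is much weaker than flatness. If $R$ and $B$ are unique factorization domains (UFDs), it says only that relatively prime elements of $R$ stay relatively prime in $B$. It also behaves well under polynomial extension. Uda showed that it passes to $R[X]\subseteq B[X]$ when $R$ is locally a GCD domain \cite{Ud83} and when $R$ is a Krull domain \cite{Ud88}.

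In 1995, Condo \cite[p.~2333]{Co95} asked when it passes to power series rings. Let us call $R$ a \emph{Condo domain} if $R\X\subseteq B\X$ is LCM-stable whenever $R\subseteq B$ is. Condo proved that $R\X\subseteq B\X$ is LCM-stable for \emph{all} domains $B\supseteq R$ exactly when $R$ is a Dedekind domain. Maaref and Benhissi \cite[pp.~39, 50]{MB18} then raised the question for Krull domains, where Uda's theorem suggests a positive answer. The closest earlier work is that of Paran and Vo. In the course of solving Bayart's problem, they showed that $R$ is a Condo domain whenever $R\X$ is a UFD \cite[Corollary 1.3]{PV26}. Their introduction also gives an account of the two questions.

Our main theorem shows that the hypothesis of Paran and Vo is necessary: a GCD domain $R$ is a Condo domain if and only if $R\X$ is a UFD. We prove this in the setting of \emph{generalized GCD domains} \cite{AA79}, the domains in which $aR\cap bR$ is invertible for all nonzero $a,b$. This class contains both the GCD domains and the Pr\"ufer domains. Such a ring is a Condo domain if and only if $R\X$ is a locally factorial Krull domain. No chain condition is assumed. In view of Samuel's example \cite{Sa61}, the answer for Krull domains is therefore negative, even for two-dimensional affine UFDs over an arbitrary field.

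In Section~\ref{sec:dcg}, we extend the sufficiency to a larger class of Krull domains. The last section contains three examples. The first two show that LCM-stability can be lost for a finite extension of affine UFDs, and for a localization of a non-Noetherian UFD. The second also shows that the equivalent conditions in the height theorem of Paran and Vo \cite[Theorem 3.1]{PV26} can fail over a UFD. The third shows that our criterion does not extend to all Krull domains. We do not characterize the Condo domains in that generality.

The sufficiency in the main theorem rests on the height theorem just mentioned, and follows the argument of Paran and Vo. The new part is the necessity. For it we test LCM-stability on an ultrapower of $R$ and on algebras built from modules. Three of the devices we use are classical: ultrapowers to pass from approximate to exact solutions \cite{BDLD79}, direct products to detect finite generation \cite{Ch60}, and determinants of finite resolutions \cite{Ma65}.

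\section{Results}

Throughout, $R$ is a domain with fraction field $K$, and $A=R\X$. We write $h_j$ for the coefficient of $X^j$ in a power series $h$, and $\fa^{-1}=(R:_K\fa)$ for a nonzero fractional ideal $\fa$. Standard facts on Krull domains may be found in \cite{Fo73}. In particular, $R$ is a Krull domain if and only if $A$ is.

Recall that $R$ is a \emph{finite conductor domain} if $aR\cap bR$ is always finitely generated. A generalized GCD domain has this property. It is also integrally closed, because its localizations at primes are GCD domains.

Given nonzero $f,g\in A$ and a torsion-free $R$-module $M$, we put
\[
I_M=\{h\in M\X : fh\in gM\X\},\qquad I=I_R,\qquad J=\{h_0: h\in I\}.
\]
Thus $J$ is an ideal of $R$, we have $fI=fA\cap gA$, and $I\cdot M\X\subseteq I_M$. The extension $A\subseteq B\X$ is LCM-stable if and only if $I_B=I\cdot B\X$ for all $f$ and $g$.

We begin with a familiar way of extracting an absolute value from a valuation.

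\begin{lemma}\label{lem:abs}
Let $V$ be a valuation ring of $K$, and let $x\in K\setminus V$. There are a field $\Omega$ with a non-archimedean absolute value and a ring homomorphism $V[x]\to\Omega$, $y\mapsto\bar y$, such that $|\bar x|>1$ and $|\bar y|\leq 1$ for all $y\in V$.
\end{lemma}

\begin{proof}
The element $x^{-1}$ is a nonunit of $V$. The ideals $Q=\bigcap_n x^{-n}V$ and $P=\sqrt{x^{-1}V}$ are distinct primes with no prime strictly between them. So $V_P/QV_P$ is a valuation ring of rank one, in which $x^{-1}$ is a nonzero nonunit. Let $\Omega$ be its fraction field. The map $V\to\Omega$ extends to $V[x]$.
\end{proof}

The next lemma is a form of Gauss's lemma for power series. Content formulas of this kind go back to Anderson and Kang \cite{AK96}. We include a proof of the version we need.

\begin{lemma}\label{lem:gauss}
Suppose $R$ is completely integrally closed. Let $f,h\in A$ and $0\neq g\in R$. If $fh\in gA$, then $f_ih_j\in gR$ for all $i,j$.
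\end{lemma}

\begin{proof}
Suppose $x=f_ih_j/g\notin R$. Then $gx^n\notin R$ for some $n\geq 1$. As $R$ is integrally closed, there is a valuation ring $V$ of $K$ containing $R$ with $gx^n\notin V$. Then $x\notin V$ and $g^{-1}\in x^nV\subseteq V[x]$. So $\bar g\neq 0$ in the field $\Omega$ of Lemma~\ref{lem:abs}.

For a series $F\in\Omega\X$ with bounded coefficients, set $\|F\|=\sup_l|F_l|$. This norm is multiplicative, since it is the limit as $r$ increases to $1$ of the multiplicative Gauss norms $\max_l|F_l|r^l$. Hence
\[
|\bar f_i\bar h_j|\leq\|\bar f\|\,\|\bar h\|=\|\bar f\bar h\|\leq|\bar g|.
\]
This contradicts $|\bar x|>1$.
\end{proof}

Let $R^*$ be the ultrapower of $R$ with respect to a fixed nonprincipal ultrafilter on $\N$. It is a domain containing $R$.

\begin{lemma}\label{lem:ultra}
Let $R$ be a finite conductor domain. Then $R\subseteq R^*$ is LCM-stable. If $A\subseteq R^*\X$ is LCM-stable as well, then for any nonzero $f,g\in A$ there is an $n\geq1$ such that
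\begin{equation}\label{eq:det}
h\in A\ \text{ and }\ fh\in gA+X^nA\quad\Longrightarrow\quad h_0\in J.
\end{equation}
\end{lemma}

\begin{proof}
An element of $aR^*\cap bR^*$ is represented by a sequence in $aR\cap bR$. Expressing each term in a fixed finite generating set of this ideal shows that the element lies in $(aR\cap bR)R^*$.

Now suppose that \eqref{eq:det} fails for every $n$. Choose $h^{(n)},k^{(n)}\in A$ with $fh^{(n)}-gk^{(n)}\in X^nA$ and $h^{(n)}_0\notin J$. Define $h,k\in R^*\X$ by letting $h_j$ and $k_j$ be the classes of the sequences $(h^{(n)}_j)_n$ and $(k^{(n)}_j)_n$. Each coefficient of $fh-gk$ is represented by a sequence that is eventually zero, so $fh=gk$. By hypothesis $h\in I\cdot R^*\X$, and therefore $h_0\in JR^*$. But then $h_0^{(n)}\in J$ for all $n$ in some member of the ultrafilter, a contradiction.
\end{proof}

This single test already imposes a strong finiteness condition on $R$.

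\begin{prop}\label{pr:krull}
Let $R$ be an integrally closed finite conductor domain. If $A\subseteq R^*\X$ is LCM-stable, and in particular if $R$ is a Condo domain, then $R$ is a Krull domain.
\end{prop}

\begin{proof}
The two claims below together characterize Krull domains.

\vspace{3pt}
\noindent\textit{Claim 1:} $R$ is completely integrally closed.

\begin{proof}[Proof of claim]
Suppose that $x\in K\setminus R$, that $0\neq b\in R$, and that $bx^l\in R$ for all $l\geq 0$. The ideal $\fc=(R:_Rx)$ is nonzero, proper and finitely generated. Put $\fa=\fc+x\fc\subseteq R$. If $y\in\fa^{-1}$, then $y\fc\subseteq\fc$, so $y$ is integral over $R$. Thus $\fa^{-1}=R$, and hence $(\fa^l)^{-1}=R$ for all $l$.

Let $P$ be a minimal prime over $\fc$. If $\fa\subseteq P$, then $s\fa^l\subseteq\fc$ for some $l$ and some $s\notin P$. This gives $sx\in(\fa^l)^{-1}=R$, so $s\in\fc\subseteq P$, which is absurd. Hence there is $u\in\fc$ with $ux\in R\setminus P$. Let $V$ be a valuation ring of $K$ dominating $R_P$. In $V$, the element $ux$ is a unit and $u$ is not. So $x\notin V$, and $u$ is a unit of $V[x]$.

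Let $\varphi=\sum_{j\geq0}X^{j^2}$, and take $f=b\varphi(xX)\in A$ and $g=b$. Choose $n$ as in Lemma~\ref{lem:ultra}. Since $u^nx^l\in R$ for $l\leq n$, we have $fu^n\in gA+X^nA$. So there is $h\in I$ with $h_0=u^n$. That is,
\[
h\,\varphi(xX)=k\quad\text{for some }k\in A.
\]
Apply the homomorphism of Lemma~\ref{lem:abs} to the coefficients, and then replace $X$ by $X/\bar x$. We obtain an equation $H\varphi=G$ in $\Omega\X$, where $H\neq0$ and the coefficients of $H$ and of $G$ tend to zero.

Divide $H$ and $G$ by a coefficient of $H$ of largest absolute value. Then $H$, and hence $G$, has coefficients in the valuation ring of $\Omega$. Over the residue field, the equation says that a nonzero polynomial times $\varphi$ is a polynomial. This is impossible, because the gaps between the exponents of $\varphi$ tend to infinity.
\end{proof}

\noindent\textit{Claim 2:} $R$ satisfies the ascending chain condition on integral divisorial ideals.

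\begin{proof}[Proof of claim]
Suppose $\fd_0\subsetneq\fd_1\subsetneq\cdots$ is an infinite chain of such ideals. Choose $0\neq g=f_0\in\fd_0$ and $f_i\in\fd_i\setminus\fd_{i-1}$ for $i\geq1$. Put $f=\sum f_iX^i$, and choose $n$ as in Lemma~\ref{lem:ultra}.

Since $\fd_{n-1}$ is divisorial, there is $y\in\fd_{n-1}^{-1}$ with $yf_n\notin R$. Then $gy\in R$ and $f\cdot gy\in gA+X^nA$. So there is $h\in A$ with $fh\in gA$ and $h_0=gy$. By Claim 1 and Lemma~\ref{lem:gauss}, $f_n\cdot gy\in gR$. This contradicts the choice of $y$.
\end{proof}
The proposition follows.
\end{proof}

To obtain more test algebras, we use the following notion from \cite{WM97}.

\begin{defn}
A \emph{GV-ideal} is a nonzero finitely generated ideal $\fa\subseteq R$ with $\fa^{-1}=R$. A torsion-free $R$-module $M$ is a \emph{$w$-module} if it contains every $\xi\in K\otimes_RM$ such that $\fa\xi\subseteq M$ for some GV-ideal $\fa$.
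\end{defn}

A product of two GV-ideals is a GV-ideal. Direct sums and direct products of copies of $R$ are $w$-modules, as one checks coordinatewise. So is the kernel of any map from a $w$-module to a torsion-free module.

\begin{lemma}\label{lem:modules}
Let $R$ be a generalized GCD domain that is a Condo domain. Then $I_M=I\cdot M\X$ for every $w$-module $M$ and all nonzero $f,g\in A$.
\end{lemma}

\begin{proof}
Let $E=\Sym_K(K\otimes_RM)$, which is a graded domain. Let $D$ be the $R$-subalgebra of $E$ generated by $M$, and put
\[
B=\{\xi\in E:\fa\xi\subseteq D\text{ for some GV-ideal }\fa\}.
\]
Since GV-ideals are finitely generated and closed under products, $B$ is a subring of $E$ and a $w$-module. It is graded because $D$ is. Its part of degree one is $M$, because $M$ is a $w$-module.

We check that $R\subseteq B$ is LCM-stable. Let $a,b\in R$ be nonzero, let $\fl=aR\cap bR$, and let $\xi\in aB\cap bB$. As $\fl$ is invertible, the ideal $\fa=a^{-1}\fl+b^{-1}\fl$ is finitely generated, and
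\[
\fa^{-1}=\fl^{-1}(aR\cap bR)=R.
\]
Moreover, $\fa\fl^{-1}\xi=Ra^{-1}\xi+Rb^{-1}\xi\subseteq B$. Therefore $\fl^{-1}\xi\subseteq B$, that is, $\xi\in\fl B$.

It follows that $I_M\subseteq I_B=I\cdot B\X$. Now apply the $A$-linear map $B\X\to M\X$ that replaces each coefficient by its part of degree one.
\end{proof}

The next proposition is the main step. It holds over any domain.

\begin{prop}\label{pr:inv}
Let $f,g\in A$ be nonzero, with $g_0\neq0$. If $I_M=I\cdot M\X$ for every $w$-module $M$, then $I$ is an invertible ideal of $A$.
\end{prop}

\begin{proof}
For any torsion-free $M$ we have
\begin{equation}\label{eq:sat}
I_M\cap XM\X=XI_M.
\end{equation}
Indeed, if $fXh=gk$, then $g_0k_0=0$, so $X$ divides $k$ and may be cancelled. In particular, $h\mapsto h_0$ induces an isomorphism $I/XI\cong J$.

Take $M$ to be the product of copies of $R$ indexed by the set $I$, so that $M\X=\prod_{h\in I}A$. The element whose $h$-th coordinate is $h$ lies in $I_M$. It therefore equals $\sum_{i=1}^rq_i\mu_i$ for some $q_i\in I$ and $\mu_i\in M\X$. Comparing coordinates gives $I=(q_1,\dots,q_r)$. Consequently, the constant terms $q_i(0)$ generate $J$.

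\vspace{3pt}
\noindent\textit{Claim 1:} $\Tor_1^R(R/J,M)=0$ for every $w$-module $M$.

\begin{proof}[Proof of claim]
Choose an exact sequence $0\to M'\to F\to M\to0$ with $F$ free. Then $M'$ is a $w$-module, and we must show that $M'\cap JF=JM'$.

Let $m\in M'\cap JF$, and choose $\xi\in I\cdot F\X$ with $\xi_0=m$. The image of $\xi$ in $M\X$ lies in $I_M$ and has zero constant term. By \eqref{eq:sat}, this image is $X$ times an element of $I_M=I\cdot M\X$. Lift that element to some $\eta\in I\cdot F\X$. Then $\zeta=\xi-X\eta$ lies in $M'\X$, and $f\zeta=g\kappa$ for some $\kappa\in F\X$.

The image of $\kappa$ in the torsion-free $A$-module $M\X$ is killed by $g$, so $\kappa\in M'\X$. Thus $\zeta\in I_{M'}=I\cdot M'\X$. Taking constant terms gives $m\in JM'$.
\end{proof}

\noindent\textit{Claim 2:} The kernel $Z$ of $(q_1(0),\dots,q_r(0))\colon R^r\to R$ is finitely generated and projective.

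\begin{proof}[Proof of claim]
Let $Y$ be any $R$-module, and choose an exact sequence $0\to M\to F_1\to F_0\to Y\to0$ with $F_0$ and $F_1$ free. Then $M$ is a $w$-module, and
\[
\Tor_1^R(Z,Y)\cong\Tor_3^R(R/J,Y)\cong\Tor_1^R(R/J,M)=0.
\]
So $Z$ is flat.

Next take $M=\prod_{z\in Z}R$. By Claim 1, the sequence $Z\otimes_R M\to M^r\to M$ is exact. The element $(z)_{z\in Z}$ of $M^r=\prod_{z\in Z}R^r$ maps to zero in $M$, so it comes from a finite sum $\sum z_i\otimes\mu_i$. These $z_i$ generate $Z$. Finally, a finitely generated flat module over a domain has free localizations of constant rank, and so it is projective.
\end{proof}

\noindent\textit{Claim 3:} The kernel $N$ of $(q_1,\dots,q_r)\colon A^r\to A$ is finitely generated and projective.

\begin{proof}[Proof of claim]
Since $X$ is a nonzerodivisor on $I$ and $I/XI\cong J$, taking constant terms induces an isomorphism $N/XN\cong Z$. By Claim 2, the surjection $N\to Z$ has an $R$-linear section $s$. As $N$ is $X$-adically closed in $A^r$, we obtain an $A$-linear map
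\[
Z\X\to N,\qquad \sum z_jX^j\mapsto\sum s(z_j)X^j.
\]
It is injective because it preserves lowest terms. It is surjective by successive approximation, because $N\cap XA^r=XN$. Thus $N\cong Z\X\cong Z\otimes_RA$.
\end{proof}

It remains to show that $I_\m$ is principal for each maximal ideal $\m$ of $A$. We may assume $r\geq2$. The module $N_\m$ is free of rank $r-1$, so its inclusion in $A_\m^r$ is given by an $r\times(r-1)$ matrix. Let $\delta_1,\dots,\delta_r$ be the signed maximal minors of this matrix, and let $\fb$ be the ideal of $A_\m$ that they generate. The rows $(q_i)$ and $(\delta_i)$ are nonzero, and both lie in the one-dimensional left kernel of the matrix over $\Frac A$. Hence $I_\m=\theta\fb$ for some nonzero $\theta\in\Frac A$.

Let $0\neq c\in A_\m$. The matrix remains injective modulo $c$, since its cokernel $I_\m$ is torsion-free. By McCoy's rank theorem, $\fb$ has zero annihilator in $A_\m/cA_\m$. As $c$ is arbitrary, this says that $\fb^{-1}=A_\m$. Both $\theta$ and $\theta f/g$ multiply $\fb$ into $A_\m$, so both lie in $A_\m$. Thus $\theta\in I_\m$, and $I_\m=\theta A_\m$.
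\end{proof}

For the other direction, we need the following part of \cite[Theorem 3.1]{PV26}.
\begin{quote}
\emph{Let $R$ be a Krull domain and $\p$ a prime of height one. Then $A_{\p+XA}$ is a UFD if and only if $\p+XA$ has height two.}
\end{quote}
We adapt the proof of \cite[Corollary 1.3]{PV26} to obtain the next lemma.

\begin{lemma}\label{lem:suff}
Let $R$ be a Krull domain such that $A_{\p+XA}$ is a UFD for every prime $\p$ of height one. Let $R\subseteq B$ be LCM-stable, and put $C=B\X$. If $f,g\in A$ are nonzero and $\fl=fA\cap gA$, then $\fl^{-1}(fC\cap gC)\subseteq C$.
\end{lemma}

\begin{proof}
Let $\lambda\in\fl^{-1}$ and $h\in fC\cap gC$, and put $\eta=\lambda h$. Set
\[
\fe=f^{-1}A+g^{-1}A,\qquad \fa=\{\alpha\in A:\alpha\lambda\in\fe\}.
\]
Then $\fa\eta\subseteq\fe h\subseteq C$. If $Q$ is a height one prime of $A$, then $A_Q$ is a discrete valuation ring, and so $\lambda\in(\fl A_Q)^{-1}=\fe A_Q$. Hence $\fa$ lies in no height one prime of $A$. In particular, $\fa$ contains a series with nonzero constant term, so $\eta\in(\Frac B)\X$. If $R$ is a field, that series is a unit of $A$ and we are done.

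Otherwise, let $\p$ be a height one prime of $R$, and write $B_\p=(R\setminus\p)^{-1}B$. The ring $A_{\p+XA}$ has dimension two, so the extension of $\fa$ to it contains a power of $X$. That is, $sX^n\in\fa$ for some $n$ and some $s\in A$ with $s_0\notin\p$. Since $s$ is a unit of $R_\p\X$ and $sX^n\eta\in C$, the coefficients of $\eta$ lie in $B_\p$.

It now suffices to show that $\bigcap_\p B_\p=B$. Let $z$ lie in the intersection. The ideal $\{a\in R:az\in B\}$ is contained in no height one prime. By prime avoidance, it contains nonzero elements $a,b$ that lie in no common height one prime. Then $aR\cap bR=abR$, whence $abz\in aB\cap bB=abB$. So $z\in B$.
\end{proof}

\begin{thm}\label{mainthm}
Let $R$ be a generalized GCD domain. Then $R$ is a Condo domain if and only if $R\X$ is a locally factorial Krull domain. If $R$ is a GCD domain, then $R$ is a Condo domain if and only if $R\X$ is a UFD.
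\end{thm}

\begin{proof}
Suppose $R$ is a Condo domain. By Proposition~\ref{pr:krull}, $R$ is a Krull domain, and hence so is $A$. Let $f,g\in A$ have nonzero constant terms. By Lemma~\ref{lem:modules} and Proposition~\ref{pr:inv}, the ideal $fA\cap gA$ is invertible. Since
\[
X^ifA\cap X^jgA=X^{\max(i,j)}(fA\cap gA),
\]
the intersection of any two nonzero principal ideals of $A$ is invertible. So each localization of $A$ at a prime is both a Krull domain and a GCD domain, and is therefore a UFD.

Conversely, suppose $A$ is a locally factorial Krull domain. Then $R$ is a Krull domain, and every divisorial ideal of $A$ is invertible \cite[\S9]{Fo73}. In the notation of Lemma~\ref{lem:suff}, we get
\[
fC\cap gC=\fl\,\fl^{-1}(fC\cap gC)\subseteq\fl C.
\]
So $R$ is a Condo domain.

Finally, let $R$ be a GCD domain. If $\fl$ is an invertible ideal of $A$, then $\fl/X\fl$ is an invertible $R$-module, and hence free. Since $X$ lies in the Jacobson radical of $A$, Nakayama's lemma shows that $\fl$ is principal. So $A$ is a locally factorial Krull domain if and only if it is a UFD.
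\end{proof}

For a Pr\"ufer domain, the theorem recovers Condo's characterization of Dedekind domains. For Krull domains, it gives the following answer to the question of Maaref and Benhissi.

\begin{cor}\label{cor:samuel}
Let $k$ be any field, and let $R=k[x,y,z]/(z^2-x^3-y^7)$. Then $R$ is a Noetherian UFD, and there is an LCM-stable extension of domains $R\subseteq B$ such that $R\X\subseteq B\X$ is not LCM-stable.
\end{cor}

\begin{proof}
The elements $x$ and $y$ are nonassociate primes of $R$. With $x'=x/y^2$ and $z'=z/y^3$, we have $y=z'^2-x'^3$. So $R[1/y]$ is a localization of the polynomial ring $k[x',z']$, and $R$ is a UFD by Nagata's criterion.

Samuel \cite[\S4]{Sa61} showed that $R\X$ is not a UFD if $x$ is prime, $xR\cap yR=xyR$, $z^{i-1}\notin(x,y)$, $z^i\in(x^j,y^l)$, and $ijl\geq ij+jl+li$. These conditions hold for $(i,j,l)=(2,3,7)$. Now apply Theorem~\ref{mainthm}.
\end{proof}

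\section{A generalization to discrete class groups}\label{sec:dcg}

Following Danilov \cite{Da70}, a Krull domain $R$ is said to have \emph{discrete divisor class group} if every divisorial ideal of $A$ is isomorphic to $\fd\X$ for some divisorial ideal $\fd$ of $R$. The sufficiency in Theorem~\ref{mainthm} holds under this hypothesis, without local factoriality.

\begin{thm}\label{thm:dcg}
Let $R$ be a finite conductor Krull domain, for instance a Noetherian normal domain. If $R$ has discrete divisor class group, then $R$ is a Condo domain.
\end{thm}

\begin{proof}
In a Krull domain, every divisorial ideal is an intersection of two principal fractional ideals. So every divisorial ideal of $A$ has the form $\theta\fd\X$, where $\theta\in\Frac A$ and $\fd=aR\cap bR$ with $a,b\in R$. As $\fd$ is finitely generated, $\fd\X=\fd A$. If $\p$ has height one, then $\fd R_\p$ is principal and $R_\p\subseteq A_{\p+XA}$. Hence $A_{\p+XA}$ is a UFD, and Lemma~\ref{lem:suff} applies.

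Keep the notation of that lemma, write $\fl=\theta\fd A$ as above, and let $h\in fC\cap gC$. Both $(\theta a)^{-1}$ and $(\theta b)^{-1}$ lie in $\fl^{-1}$. Therefore
\[
\theta^{-1}h\in aC\cap bC=(aB\cap bB)\X=(\fd B)\X=\fd C,
\]
where the last equality holds because $\fd$ is finitely generated. So $h\in\fl C$.
\end{proof}

\section{Examples and a question}

The algebras in the proof of Lemma~\ref{lem:modules} are usually very large. In characteristic two, the ring $B$ of Corollary~\ref{cor:samuel} can be taken to be a polynomial ring that is finite over $R$.

\begin{example}
Let $R$ be as in Corollary~\ref{cor:samuel}, with $k=\F_2$. Embed it in $B=\F_2[u,v]$ by
\[
x=u^2,\qquad y=v^2,\qquad z=u^3+v^7.
\]
If $a,b\in R$ are relatively prime, then $R/(a,b)$ is finite, and hence so is $B/(a,b)B$. So $a$ and $b$ are relatively prime in $B$, and $R\subseteq B$ is LCM-stable.

Suppose that $A\subseteq C=B\X$ were LCM-stable. The square of every element of $C$ lies in $A$. So for a maximal ideal $\m$ of $A$, the ring $C_\m$ is a regular local ring that is integral over $A_\m$. Let $\fl=fA\cap gA$ with $f,g$ nonzero. Then $\fl C_\m=fC_\m\cap gC_\m$ is principal, and since $C_\m$ is local, it is generated by some $h\in\fl$. As $A$ is normal,
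\[
h^{-1}\fl\subseteq C_\m\cap\Frac A=A_\m.
\]
So $\fl_\m$ is principal. Thus $A$ is locally factorial, and hence a UFD by the last paragraph of the proof of Theorem~\ref{mainthm}. This contradicts Samuel's result.
\end{example}

If $R$ is Noetherian and $B$ is flat over $R$, then $B\X$ is the $X$-adic completion of a flat $A$-module, and so it is flat over $A$ \cite[Tag 0AGW]{Stacks}. Thus no Noetherian counterexample is flat. Over a non-Noetherian UFD, LCM-stability can be lost just by inverting one element. The rings in the next example are built from endpieces of power series, by the method of Heinzer, Rotthaus and Wiegand \cite{HRW14}.

\begin{example}\label{ex:height}
Let $k$ be a field and let $1\leq m\leq\infty$. We construct a UFD $R$ of dimension at most $m+2$, with prime elements $x$ and $y$, such that the following hold.
\begin{enumerate}
\item The extension $A\subseteq B\X$ is not LCM-stable for $B=R[1/y]$ or for $B=R_{xR}$.
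\item The prime ideal $(x,X)$ of $A$ has height at least $m+2$.
\end{enumerate}

Choose $m$ series $\sigma_i=\sum_jc_{i,j}T^j\in k[\![T]\!]$ that are algebraically independent over $k(T)$. Here $i=1,2,\dots$, and we take countably many if $m=\infty$. For $n\geq0$, put
\[
s_{i,n}=y^{n+1}\sum_{j\geq n}c_{i,j}(xy)^{j-n}\in k[\![x,y]\!],
\]
so that
\begin{equation}\label{eq:end}
s_{i,n}=c_{i,n}y^{n+1}+xs_{i,n+1}.
\end{equation}
Since $y$ is transcendental over $k[\![xy]\!]$, the ring $R_n$ generated over $k$ by $x$, $y$ and the $s_{i,n}$ is a polynomial ring in these elements. By \eqref{eq:end}, $R_n\subseteq R_{n+1}$. Let $R=\bigcup_nR_n$, which has dimension at most $m+2$.

By \eqref{eq:end}, the map $k[y]\to R/xR$ is surjective. Its composite with $R/xR\to k[\![y]\!]$ is injective. Hence
\[
R/xR=k[y]\qquad\text{and}\qquad R\cap xk[\![x,y]\!]=xR.
\]
So $x$ is prime. Also $\bigcap_nx^nR=0$, and $R[1/x]=R_0[1/x]$ is a UFD. By Nagata's criterion, $R$ is a UFD. The ring $R/yR$ is the direct limit of the polynomial rings $R_n/yR_n$ along the injections $s_{i,n}\mapsto xs_{i,n+1}$. So $y$ is prime and does not divide $s_{1,0}$.

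Define elements of $A$ by $q=xy-X$ and $r_i=s_{i,0}-y\sigma_i(X)$. Comparing coefficients with the help of \eqref{eq:end}, we find
\[
r_i=q\sum_{n\geq0}\frac{s_{i,n+1}}{y^{n+1}}X^n.
\]
So $q$ divides $r_1$ in $B\X$ for both choices of $B$.

On the other hand, suppose $h\in A$ and $hr_1\in qA$. Substitute $X=xy$ modulo $y^{n+1}R$. This sends $q$ to zero, and it sends $r_1$ to the class of an element that is not divisible by $y$. As $y$ is prime,
\[
h_0+h_1xy+\dots+h_n(xy)^n\in y^{n+1}R.
\]
So the image of $h_0$ in $R/xR=k[y]$ is divisible by every power of $y$, and hence $h_0\in xR$. Since $x$ is not a unit of $B$, the ideal $(qA:_Ar_1)B\X$ is proper. But $(qB\X:_{B\X}r_1)$ is the unit ideal. This proves (1).

For (2), let $z_i$ be new indeterminates, and let $D=k[x^{\pm1},z_1,z_2,\dots][\![y]\!]$. Define a $k[x^{\pm1},y]$-algebra map $R[1/x]=R_0[1/x]\to D$ by $s_{i,0}\mapsto s_{i,0}+z_i$. Sending $X$ to $xy$ then gives a homomorphism $\psi\colon A\to D$, with $\psi(q)=0$ and $\psi(r_i)=z_i$.

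Let $P_j$ be the kernel of $\psi$ followed by setting $z_1,\dots,z_j$ equal to zero. These ideals are prime, with $q\in P_0$ and $r_j\in P_j\setminus P_{j-1}$. Setting all the $z_i$ equal to zero shows that each $P_j$ lies in the kernel $P$ of the map $A\to k[\![x,y]\!]$ given by $X\mapsto xy$. If $h\in P$, then $h_0\in R\cap xk[\![x,y]\!]=xR$. Also $X\notin P$. Therefore
\[
0\subsetneq P_0\subsetneq P_1\subsetneq\dots\subsetneq P_j\subsetneq(x,X)
\]
for every finite $j\leq m$, which proves (2).
\end{example}

By the height theorem quoted before Lemma~\ref{lem:suff}, the local ring $A_{(x,X)}$ in this example is not a UFD. So that theorem does not hold with its conditions asserted unconditionally, even when $R$ is a UFD of dimension at most three.

Our last example shows that the converse of Theorem~\ref{thm:dcg} is false. It should be compared with the factorial double point of Corollary~\ref{cor:samuel}.

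\begin{example}
Let $R$ be the local ring at the origin of the complex surface $z^2=x^4+y^4$. It is a normal domain. Let $\rho=\sqrt{1+X^4}\in\C\X$ and $w=(x^4-X^4y^4)/(x-Xy)$, and put
\[
\Theta=\begin{pmatrix}\rho y^2&x-Xy\\ w&-\rho y^2\end{pmatrix}.
\]
Then $\Theta^2=x^4+y^4$, so $(z+\Theta,\,z-\Theta)$ is a matrix factorization of $z^2-x^4-y^4$.

By \cite{Ei80}, the cokernel of $z+\Theta$ is a maximal Cohen--Macaulay $A$-module. It has rank one, so it is isomorphic to a divisorial ideal. Its first Fitting ideal is $(z,y^2,x-Xy)$. An ideal extended from $R$ contains the coefficients of each of its elements, but this ideal does not contain $y$. So the cokernel is not extended from $R$, and the divisor class group of $R$ is not discrete.

Nevertheless, $R$ is a Condo domain, because every LCM-stable extension $R\subseteq B$ is flat. To see this, set $X=0$ in the two matrices. By \cite{Ei80} again, they form a doubly infinite periodic exact complex $\mathcal P$ of free $R$-modules. Each matrix has rank one, so its kernel on $B^2$ is the module of relations on the two entries of one row. By LCM-stability, these relations are generated by relations over $R$. Hence $\mathcal P\otimes_RB$ is exact.

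LCM-stability also shows that $y$ is a nonzerodivisor on $B/xB$. Put $\bar R=R/(x,y)=\C[z]/(z^2)$ and $\bar B=B/(x,y)B$. Reducing modulo $x$ and then modulo $y$, we see that $\mathcal P\otimes_R\bar B$ is exact. Its differentials are multiplication by $z$. Since $\Tor_i^R(\bar R,B)=0$ for $i>0$, it follows that
\[
\Tor_i^R(\C,B)\cong\Tor_i^{\bar R}(\C,\bar B)=0\qquad(i>0).
\]
At a nonmaximal prime $\p$, the module $B_\p$ is torsion-free over a discrete valuation ring or a field, so it is flat. Thus $\Tor_i^R(\kappa(\p),B)=0$ for all primes $\p$ and all $i>0$. As $R$ is Noetherian, $B$ is flat.
\end{example}

We have now seen two different reasons for a Noetherian normal domain to be a Condo domain. We do not know whether there are others in dimension two.

\vspace{3pt}
\noindent\textbf{Question:} Let $R$ be a two-dimensional Noetherian normal local Condo domain whose divisor class group is not discrete. Must every LCM-stable extension of $R$ be flat?

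\end{document}
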